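\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Var{\mathsf{Var}}
\def\Cov{\mathsf{Cov}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\per}{per}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\Large Exact Asymptotics for the Maximum of the Studentized Periodogram in the Whole Moderate Deviation Range, with Application to Simultaneous Tests}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Liu and Shao proved that, under a finite fourth moment, the centred maximum of the studentized periodogram has a Gumbel tail up to the level $o(n^{1/3})$. We determine this tail, up to a factor $1+o(1)$, in the whole moderate deviation range $o(n)$. A finite variance suffices, and at positive levels so does the domain of attraction of the normal law. The answer is a sum over the divisors of $n$, with sharp thresholds beyond which the frequencies of one short period dominate. A version computed from the data gives accurate levels for $G=\exp(o(n))$ simultaneous tests.

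\section{Introduction}

For observations $X_1,\dots,X_n$, put $q=[(n-1)/2]$ and $\omega_j=2\pi j/n$. The periodogram and its studentized maximum are
\[
I_n(\omega_j)=\frac1n\Big|\sum_{k=1}^nX_ke^{ik\omega_j}\Big|^2,\qquad
T_n=\frac{\max_{1\le j\le q}I_n(\omega_j)}{q^{-1}\sum_{j=1}^qI_n(\omega_j)},
\]
with $T_n=0$ if all the ordinates vanish.

Fisher (1929) used $T_n/q$ to test for a hidden periodicity and found its exact law for normal noise. Davis and Mikosch (1999) obtained the Gumbel limit for independent and identically distributed (i.i.d.) noise with a moment of order greater than two, and Lin and Liu (2009) treated stationary processes. Multiple testing calls for relative errors of very small probabilities. The best published result of this kind known to us is due to Liu and Shao (2010, Theorem 2.3 of the arXiv version): if $\ep X_1^4<\infty$, then
\begin{equation}\label{LS}
\frac{\pr(T_n-\log q\ge y)}{1-\exp(-e^{-y})}\to1\quad\mbox{uniformly in }y\in[-\log q,o(n^{1/3})).
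\end{equation}
They deduced that $\exp(o(n^{1/3}))$ tests can be calibrated simultaneously.

Our aim is to find the probability in (\ref{LS}) for all $y=o(n)$, with no moment beyond the second and no smoothness assumption. In this range $e^{-y}$ has to be replaced by a quantity that depends on the law of $X_1$ and on the divisors of $n$. For $y\ge0$ we need only that $X_1$ is in the domain of attraction of the normal law, and we show that outside this domain even the Gumbel exponent $-y$ is wrong. Since the law of $X_1$ is unknown in practice, we also give an approximation to the permutation distribution of $T_n$. It is computed from the data and has vanishing relative error in the same range.

Several of the tools have earlier sources. Tilting by a negative multiple of $X_1^2$ underlies the self-normalized deviation theorems of Shao (1997) and the saddlepoint approximation of Jing, Shao and Zhou (2004) for Student's statistic. We combine tilting with a local limit theorem in the manner of Stone (1965) and Chaganty and Sethuraman (1993). Saddlepoint methods for permutation tests were developed by Robinson (1982) and Kolassa and Robinson (2011). McCullagh (2014) approximated permanents by matrix scaling, and inequality (\ref{perm}) below extends a bound of Han and Niles-Weed (2024) for positive semidefinite matrices.

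Section 2 states the results, Section 3 applies them to simultaneous tests, and Section 4 contains the proofs.

\section{Main results}

Except in Theorem \ref{T3}, $X,X_1,X_2,\dots$ are i.i.d. and nondegenerate. We write $X\in{\rm DAN}$ if $X$ is in the domain of attraction of the normal law, that is, if $s^2\pr(|X|>s)=o(\ep X^2I\{|X|\le s\})$ as $s\to\infty$. For $y>-\log q$ put
\[
x=\Big(\frac{n(y+\log q)}{2q}\Big)^{1/2},\qquad t=\frac{x}{\sqrt n},\qquad M_n=\Big(\frac{nT_n}{2q}\Big)^{1/2}.
\]
Thus $\{T_n-\log q\ge y\}=\{M_n\ge x\}$, and $y=o(n)$ means $t\to0$.

The frequency $\omega_j$ has \emph{period} $m=n/\gcd(n,j)$. For each divisor $m\ge3$ of $n$, exactly $\varphi(m)/2$ of the $q$ frequencies have period $m$, where $\varphi$ is Euler's function. Let $\sigma_{m,k}=(-1)^k$ for even $m$ and $\sigma_{m,k}=0$ for odd $m$, and define
\begin{align*}
{\bf v}_{m,k}(s)&=\big(s\cos(2\pi k/m),\ s\sin(2\pi k/m),\ s^2,\ s,\ \sigma_{m,k}s\big),\\
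K_m(\lambda)&=\frac1m\sum_{k=1}^m\log\ep e^{\ip{\lambda}{{\bf v}_{m,k}(X)}},\qquad\lambda\in\R^5,\ \lambda_3<0.
\end{align*}
The function $K_m$ is finite for every law of $X$. For $w\in\C$ let
\begin{equation}\label{J}
J_m(w)=\inf_\zeta\ \sup_{\lambda:\,\lambda_3<0}\{\ip\lambda\zeta-K_m(\lambda)\},
\end{equation}
where $\zeta\in\R^5$ is subject to $\zeta_3>\zeta_4^2+\zeta_5^2$ and $\zeta_1+i\zeta_2=w(\zeta_3-\zeta_4^2-\zeta_5^2)^{1/2}$. The substitute for $e^{-y}$ is
\begin{equation}\label{Lam}
\Lambda_n(x)=\sum_{m\mid n,\ m\ge3}\frac{\varphi(m)}{4\pi}\int_0^{2\pi}\exp\{-nJ_m(te^{i\phi})\}\,d\phi .
\end{equation}

To cover the centre of the distribution as well, we use a random factor of mean one. Let $\hat X_1,\dots,\hat X_n$ be the data, centred and scaled so that $\sum\hat X_i=0$ and $\sum\hat X_i^2=n$. With ${\cal I}(s)=(2\pi)^{-1}\int_0^{2\pi}e^{s\cos\phi}d\phi$, put
\[
p_n(x)=\inf_{s\ge0}e^{-sx}\prod_{i=1}^n{\cal I}(s\hat X_i/\sqrt n),\qquad W_n(x)=\frac{p_n(x)}{\ep p_n(x)},
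\]
where $p_n=0$ for a constant sample.

\begin{theorem}\label{T1}
(i) Let $X\in{\rm DAN}$. If $y\to\infty$ and $y=o(n)$, then
\begin{equation}\label{tail}
\pr(T_n-\log q\ge y)=(1+o(1))\Lambda_n(x).
\end{equation}
Moreover, uniformly in $y\in[0,o(n))$,
\begin{equation}\label{full}
\frac{\pr(T_n-\log q\ge y)}{1-\ep\exp\{-\Lambda_n(x)W_n(x)\}}\to1.
\end{equation}

(ii) If $\ep X^2<\infty$, then (\ref{full}) holds uniformly in $y\in(-\log q,o(n))$. If $\ep X^2\log(1+|X|)<\infty$, it also holds in this range with $W_n(x)$ replaced by $1$.

(iii) We have $y^{-1}\log\pr(T_n-\log q\ge y)\to-1$ uniformly in $y\in[\log n,o(n))$ if and only if $X\in{\rm DAN}$.
\end{theorem}

The range in (\ref{tail}) cannot be enlarged, even for normal $X$. In that case (\ref{J}) gives $J_m(w)=-\frac12\log(1-2|w|^2)$, so that $\Lambda_n=q(1-2t^2)^{n/2}$. For fixed $t\in(0,2^{-1/2})$, Fisher's formula shows that the probability is instead asymptotic to $q(1-2t^2)^{q-1}$.

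The next theorem compares the terms of (\ref{Lam}). Define $K_\infty$ and $J_\infty$ by replacing $2\pi k/m$ with a uniform angle and $\sigma_{m,k}$ with $0$. Then $J_\infty(w)$ depends only on $|w|$. Let $\gamma_r$ be the $r$th cumulant of $X/\sqrt{\Var X}$.

\begin{theorem}\label{T2}
(i) If $X\in{\rm DAN}$, then $J_m(te^{i\phi})/t^2\to1$ as $t\to0$, uniformly in $\phi$ and $3\le m\le\infty$. There is a constant $C$ such that, for all small $t$ and all $m$ and $\phi$,
\[
|J_m(te^{i\phi})-J_\infty(t)|\le Ct^2e^{-m}.
\]

(ii) If $\ep|X|^r<\infty$ for an integer $r\ge3$, then, uniformly in $m\ge r$ and $\phi$,
\[
J_m(te^{i\phi})=J_\infty(t)-I\{m=r\}\frac{2\gamma_r}{r!}\,t^r\cos r\phi+o(t^r).
\]
Also $J_\infty(t)=t^2+o(t^3)$ if $r=3$, and $J_\infty(t)=t^2+(1+\gamma_4/4)t^4+o(t^4)$ if $r=4$.
\end{theorem}

If $\ep|X|^3<\infty$ and $y=o(n^{1/3})$, it follows that $\Lambda_n(x)\sim e^{-y}$. So (\ref{LS}) is a special case, under the third moment condition that Liu and Shao conjectured. If $n$ has no divisor in $[3,\log n]$, for instance if $n$ is prime, then $\Lambda_n(x)\sim qe^{-nJ_\infty(t)}$ for all $y=o(n)$. A small divisor produces a sharp transition.

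\begin{corollary}\label{C1}
Let $\ep|X|^r<\infty$ and $\gamma_r\ne0$, and let $n\to\infty$ through integers whose least divisor greater than $2$ is $r$. Fix $\epsilon>0$ and put
\[
a_r=2|\gamma_r|/r!,\qquad y_{n,r}=n^{1-2/r}(a_r^{-1}\log n)^{2/r}.
\]
If $y\to\infty$ and $y\le(1-\epsilon)y_{n,r}$, then $\pr(T_n-\log q\ge y)\sim qe^{-nJ_\infty(t)}$. If $(1+\epsilon)y_{n,r}\le y=o(n)$, then
\[
\pr(T_n-\log q\ge y)=\exp\{-nJ_\infty(t)+(a_r+o(1))nt^r\},
\]
and, given this event, the maximum is attained at a frequency of period $r$ with probability tending to one.
\end{corollary}

We turn to the approximation computed from the data. Put
\[
\hat K_m(\lambda)=\min_{h\in\R^m}\Big\{\frac1n\sum_{i=1}^n\log\Big(\frac1m\sum_{k=1}^me^{\ip\lambda{{\bf v}_{m,k}(\hat X_i)}+h_k}\Big)-\frac1m\sum_{k=1}^mh_k\Big\}.
\]
The minimization is the convex problem of scaling an $n\times m$ matrix to constant row and column sums. Define $\hat J_m$ and $\hat\Lambda_n$ from $\hat K_m$ by (\ref{J}) and (\ref{Lam}). Let ${\cal F}_n$ be generated by the order statistics, and let
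\[
L_n(x)=\frac1n\sum_{i=1}^n\hat X_i^2\min(1,t|\hat X_i|),
\]
with $L_n=1$ for a constant sample.

\begin{theorem}\label{T3}
For every $\epsilon>0$ there is $\delta>0$ such that, for all $n$, all exchangeable $X_1,\dots,X_n$ and all $x\ge1$,
\[
\Big|\frac{\pr(M_n\ge x\mid{\cal F}_n)}{1-\exp\{-\hat\Lambda_n(x)\}}-1\Big|\le\epsilon\qquad\mbox{on }\{L_n(x)\le\delta\}.
\]
The same holds with $M_n>x$ in place of $M_n\ge x$.
\end{theorem}

Theorem \ref{T3} has no moment hypothesis. For i.i.d. data with finite variance, the law of large numbers gives $L_n(x)\to0$ almost surely whenever $x=o(\sqrt n)$, so the whole range $y=o(n)$ is again covered.

\section{Application to simultaneous tests}

Wichert, Fokianos and Strimmer (2004) and Liu and Shao (2010) consider expression levels of $G$ genes of the form
\[
Y_{k,g}=\mu_g+\beta_g\cos(\omega k+\phi)+\varepsilon_{k,g},\qquad1\le k\le n,\quad1\le g\le G,
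\]
and test $H_{0,g}:\beta_g=0$ for each $g$. Within a gene the errors are i.i.d. with mean zero. By scale invariance we may take their variance to be one. The procedure of Benjamini and Hochberg (1995) at a fixed level $\theta\in(0,1)$ compares $p$-values with thresholds as small as $\theta/G$. Their null distributions should therefore have small relative error down to that size.

Put $x_*=(2\log(nG/\theta))^{1/2}$ and $t_*=x_*/\sqrt n$, and choose $\delta_n\to0$. Compute $M_n$, $L_n$ and $\hat\Lambda_n$ from the series of gene $g$, let $x_g$ be the point of $[1,x_*]$ nearest to $M_n$, and set
\[
P_g=1-\exp\{-\hat\Lambda_n(x_g)\}\quad\mbox{if }L_n(x_*)\le\delta_n,\qquad P_g=1\quad\mbox{otherwise}.
\]

\begin{theorem}\label{T4}
Let the variables $\varepsilon_{1,g}^2$ be uniformly integrable and let $G=\exp(o(n))$, so that $\lambda_n=\max_g\ep\,\varepsilon_{1,g}^2\min(1,t_*|\varepsilon_{1,g}|)\to0$. If $\delta_n\to0$ and $\lambda_n/\delta_n\to0$, then
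\[
\max_{1\le g\le G}\ \sup_{\theta/G\le\alpha<1}\Big|\frac{\pr(P_g\le\alpha\mid H_{0,g})}{\alpha}-1\Big|\to0.
\]
\end{theorem}

If the moments of some order greater than two are bounded, $\delta_n=1/\log(1/t_*)$ will do. For comparison, Liu and Shao (2010) justify Fisher's normal-theory $p$-values for $G=\exp(o(n^{1/3}))$ under bounded fourth moments.

\section{Proofs}

The letters $C$ and $c$ stand for positive constants, and $\av$ for an average over $\{1,\dots,n\}$. We identify $\C$ with $\R^2$ and use the real inner product. Uniformity is proved by letting all parameters depend on $n$, and we pass to subsequences freely. Write $N=x^2=nt^2$, $L=L_n(x)$ and $p_n=p_n(x)$.

Put $S_j=\sum_kX_ke^{ik\omega_j}$. By Parseval's identity,
\[
U^2:=2\sum_{j=1}^qI_n(\omega_j)=\sum_kX_k^2-\frac1n\Big(\sum_kX_k\Big)^2-\frac1n\Big(\sum_k\sigma_{n,k}X_k\Big)^2.
\]
Let $A_j=\{|S_j|\ge xU>0\}$, and let ${\cal N}$ be the number of these events that occur. Then $\{M_n\ge x\}=\{{\cal N}\ge1\}$.

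Fix $d\ge1$, and write points of $\C^d\times\R^3$ as $z=(z',z'')$ with $z''=(z_1,z_2,z_3)$. Let
\[
\rho(z'')=(1+z_1-z_2^2-z_3^2)^{1/2},\qquad f(z)=z'/\rho(z''),
\]
with $f(z)=0$ if the radicand is not positive. Let $Y_1,\dots,Y_n$ be an increasing affine image of the sample. For distinct $j_1,\dots,j_d\le q$ define
\begin{equation}\label{Z}
Z'=\frac1N\Big(\sum_kY_ke^{ik\omega_{j_l}}\Big)_{l\le d},\quad
Z''=\frac1N\Big(\sum_kY_k^2-N,\ t\sum_kY_k,\ t\sum_k\sigma_{n,k}Y_k\Big).
\end{equation}
Then $F=f(Z)$ has coordinates $F_l=S_{j_l}/(xU)$, so $A_{j_l}=\{|F_l|\ge1\}$. Also
\begin{equation}\label{ck}
\begin{split}
N\ip\xi Z&=\sum_kc_k(\xi)Y_k+\xi_1\Big(\sum_kY_k^2-N\Big),\\
c_k(\xi)&=\sum_{l\le d}\ip{\xi'_l}{e^{ik\omega_{j_l}}}+t\xi_2+t\xi_3\sigma_{n,k}.
\end{split}
\end{equation}
By orthogonality, $0\le\av c_k(\xi)^2-|\xi'|^2/2\le t^2|\xi''|^2$.

The first two lemmas will be applied both to independent and to permuted data. For a convex function $\kappa$ on $D=\{\xi:\xi_1<0\}$ put
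\[
\kappa^*(z)=\sup_{\xi\in D}\{\ip\xi z-\kappa(\xi)\},\qquad H(w)=\inf\{\kappa^*(z):f(z)=w\}.
\]
For $\kappa_0(\xi)=|\xi'|^2/4$ we have
\begin{equation}\label{k0}
\kappa_0^*(z)=|z'|^2\ \mbox{ if }z_1\ge0=z_2=z_3,\qquad\kappa_0^*(z)=\infty\ \mbox{ otherwise}.
\end{equation}
Call a sequence $\kappa$ of convex $C^2$ functions on $D$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\kappa\to\kappa_0$ locally uniformly on $D$, with first and second derivatives;
\item[(b)] for every $M$ there is $A$ such that, for large $n$, $\kappa^*\ge M$ on the set ${\cal R}_A=\{z:|f(z)|\ge1/2,\ z_1>A\}$.
\end{itemize}
On ${\cal R}_A$ the vector $\tilde z=(z',z_2,z_3)$ satisfies
\begin{equation}\label{RA}
|\tilde z|\ge\tfrac12(1+z_1)^{1/2}.
\end{equation}
If $\kappa$ does not depend on $\xi_1$, then (a) implies (b), because letting $\xi_1\uparrow0$ gives $\kappa^*(z)\ge|\tilde z|-C$.

\begin{lemma}\label{L1}
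Let $\kappa$ be admissible and let $w$ be bounded, with $|w|\ge1/2$. Put $\xi^0=(2w,-|w|^2,0,0)$, and let ${\cal B}$ be the closed ball of radius $1/8$ about $\xi^0$. The following hold for large $n$.

(i) There is $\xi=\xi^0+o(1)$ such that, with $z=\nabla\kappa(\xi)$,
\begin{equation}\label{sp}
z'=w\rho(z''),\qquad\xi''=-\ip{\xi'}w\nabla\rho(z''),
\end{equation}
and $H(w)=\ip\xi z-\kappa(\xi)=|w|^2+o(1)$.

(ii) If $\bar\kappa$ is also admissible, then $\bar H(w)-H(w)$ lies between the values of $\kappa-\bar\kappa$ at two points of the form $\xi^0+o(1)$.

(iii) Let $\kappa^\circ$ be obtained from $\kappa$ by setting $\xi_3=0$, and suppose that it is admissible. Then $|H(w)-H^\circ(w)|\le C\nu^2$, where $\nu$ is the maximum of $|\partial\kappa/\partial\xi_3|$ on ${\cal B}\cap\{\xi_3=0\}$.
\end{lemma}

\pf{Proof} (i) For $\xi\in{\cal B}$ let $z=\nabla\kappa(\xi)$ and $a=\xi'+2(w\rho(z'')-z')$. By (a), the continuous map $\xi\mapsto(a,-\ip aw\nabla\rho(z''))$ equals $\xi^0+o(1)$ uniformly on ${\cal B}$. Brouwer's theorem gives a fixed point $\xi$, which satisfies (\ref{sp}). By convexity, $\kappa^*(z)=\ip\xi z-\kappa(\xi)=|w|^2+o(1)$.

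We show that $\kappa^*(v)\ge\kappa^*(z)$ whenever $f(v)=w$. Put $\Delta=v''-z''$. If $|v''|\le1/4$, then (\ref{sp}) gives
\[
\ip\xi{v-z}=\ip{\xi'}w\{\rho(v'')-\rho(z'')-\ip{\nabla\rho(z'')}\Delta\}\ge-C_0|\Delta|^2.
\]
Let $\eta=(0,(C_0+1)\Delta)$ and $\delta=1/(16C_0+16)$. For $|v''|\le\delta$ we have $|\eta|\le1/8$, and (a) gives $\kappa(\xi+\eta)=\kappa(\xi)+\ip\eta z+o(|\eta|^2)$. Hence
\begin{equation}\label{loc}
\kappa^*(v)\ge\ip{\xi+\eta}v-\kappa(\xi+\eta)\ge\kappa^*(z).
\end{equation}
Suppose next that $f(v)=w$, $|v''|>\delta$ and $\kappa^*(v)\le\kappa^*(z)$ along a subsequence. By (b), $v_1$ is bounded, and hence so is $v$. Pass to limits $v_\infty$ and $w_\infty$. By (a) and (\ref{k0}), $\liminf\kappa^*(v)\ge\kappa_0^*(v_\infty)\ge(1+\delta)|w_\infty|^2$, a contradiction.

(ii) Let $\bar\xi,\bar z$ be given by (i) for $\bar\kappa$. Use the second inequality in (\ref{loc}) with $v=\bar z$, and then exchange the two functions. With $\eta=(0,(C_0+1)(\bar z''-z''))=o(1)$, this gives
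\begin{equation}\label{cmp}
(\kappa-\bar\kappa)(\xi+\eta)\le\bar H(w)-H(w)\le(\kappa-\bar\kappa)(\bar\xi-\eta).
\end{equation}

(iii) By (\ref{sp}) and (a), $|\xi_3|\le C|z_3|$ and $|z_3|\le\nu+o(|\xi_3|)$, so both are $O(\nu)$. For $\bar\kappa=\kappa^\circ$ we have $\bar z_3=\bar\xi_3=0$. The two points in (\ref{cmp}) thus have last coordinate $O(\nu)$, and at such points $\kappa-\kappa^\circ=O(\nu^2)$. $\Box$

\medskip
Let $\pr_\xi$ be the probability with density proportional to $e^{N\ip\xi Z}$.

\begin{lemma}\label{L2}
Let $N\to\infty$, let $Z$ be any sequence of random vectors in $\C^d\times\R^3$, and put $F=f(Z)$. Suppose that $\kappa$ is admissible, that
\begin{equation}\label{mgf}
\log\ep e^{N\ip\xi Z}=N\kappa(\xi)+o(N)
\end{equation}
locally uniformly on $D$, and that
\begin{itemize}
\item[(c)] for every $M$ there is $A$ with $\pr(Z\in{\cal R}_A)\le e^{-MN}$ for large $n$.
\end{itemize}
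Then, for fixed $r\ge1$ and $\delta\ge0$,
\begin{equation}\label{crude}
\pr(|F|\ge r,\ |Z''|\ge\delta)\le\exp\{-Nr^2(1+\delta)+o(N)\}.
\end{equation}
Suppose further that the error in (\ref{mgf}) is $o(1)$, and that
\begin{itemize}
\item[(d)] for every compact subset of $D$ and every $M$ there is $c>0$ such that, for large $n$, all $\xi$ in that subset, $|\tau'|\le M$ and $|\tau''|\le M|\tau'|$,
\[
|\ep_\xi e^{iN\ip\tau Z}|\le e^{-cN|\tau'|^2}+e^{-N}.
\]
\end{itemize}
Then
\begin{equation}\label{sharp}
\pr\Big(\min_l|F_l|\ge1\Big)\sim\frac1{(2\pi)^d}\int_{[0,2\pi]^d}e^{-NH(e^{i\phi_1},\dots,e^{i\phi_d})}\,d\phi,
\end{equation}
and the same holds with strict inequality on the left.
\end{lemma}

\pf{Proof} By (c), and by Markov's inequality with $\xi''=(-1,0,0)$, we may restrict the event in (\ref{crude}) to $Z_1\le A$ and $|Z'|\le A'$ for large constants $A,A'$. Then $Z$ lies in a compact set on which $\kappa_0^*\ge r^2(1+\delta)$, by (\ref{k0}). For any $\epsilon>0$, this set is covered by finitely many half-spaces $\{z:\ip\xi z-\kappa_0(\xi)>r^2(1+\delta)-\epsilon\}$ with $\xi\in D$. Markov's inequality now gives (\ref{crude}).

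For (\ref{sharp}), let $1/2\le|w|\le4\sqrt d$, take $\xi,z$ from Lemma \ref{L1}, and put
\[
\Delta=Z''-z'',\qquad V=Z'-z'-w\ip{\nabla\rho(z'')}\Delta.
\]
By (\ref{sp}), $\ip\xi{Z-z}=\ip{\xi'}V$. On $\{|Z''|\le1/4\}$,
\begin{equation}\label{lin}
F-w=(V+O(|\Delta|^2))/\rho(Z'').
\end{equation}
For a continuous function $\chi$ with compact support and for $0<\delta\le1/4$,
\begin{equation}\label{tilt}
\begin{split}
&\ep[\chi(N(F-w));|Z''|\le\delta]\\
&\qquad=e^{-NH(w)+o(1)}\,\ep_\xi[e^{-N\ip{\xi'}V}\chi(N(F-w));|Z''|\le\delta].
\end{split}
\end{equation}

By (a) and (\ref{mgf}), $\ep_\xi e^{\sqrt N\ip sV}\to e^{|s|^2/4}$. Thus $\sqrt NV$ has a normal limit, whose density at zero is $\pi^{-d}$. Fourier inversion, with (d) as the dominating bound, gives
\begin{equation}\label{llt}
N^d\,\ep_\xi\psi(NV)\to\pi^{-d}\int\psi
\end{equation}
for continuous integrable $\psi$ with compactly supported Fourier transform. Apply this to $\psi(v)e^{i\ip sv}$ for one strictly positive such $\psi$. L\'evy's continuity theorem then extends (\ref{llt}) to all continuous $\psi$ with compact support.

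The same inversion shows that $NV$ falls in any unit ball with probability at most $CN^{-d}$, uniformly over tilts in a compact subset of $D$. Tilt further by $(0,\pm\lambda e_l/\sqrt N)$, where $e_l$ is a coordinate vector of $\R^3$. By (a), uniformly in $0\le\lambda\le\sqrt N/8$ and $r,s>0$,
\begin{equation}\label{shell}
\pr_\xi(N|V|\le s,\ \sqrt N\|\Delta\|_\infty\ge r)\le C(1+s)^{2d}N^{-d}e^{-\lambda r+o(\lambda^2)}.
\end{equation}

Consider the shell $r\le\sqrt N\|\Delta\|_\infty<2r$. By (\ref{lin}), the last integrand in (\ref{tilt}) vanishes there unless $N|V|\le C_\chi+C_1r^2$, and it is bounded by $C_\chi e^{C_1r^2}$. Here $C_1$ depends only on $d$. Fix $\delta=1/(16C_1+32)$. Only $r\le2\delta\sqrt N$ occurs, so we may take $\lambda=(C_1+2)r$ in (\ref{shell}). The shell therefore contributes at most $CN^{-d}(1+r^2)^{2d}e^{-r^2}$. For fixed $r$ it contributes $o(N^{-d})$, since $\lambda$ may be any large constant.

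Summing over $r=\epsilon,2\epsilon,4\epsilon,\dots$, we see that $\{\sqrt N\|\Delta\|_\infty\ge\epsilon\}$ contributes $o(N^{-d})$. On the complement, $N(F-w)=(1+o(1))NV+O(\epsilon^2)$. Using (\ref{llt}) and letting $\epsilon\to0$, we obtain
\begin{equation}\label{dens}
\ep[\chi(N(F-w));|Z''|\le\delta]=\frac{e^{-NH(w)}}{(\pi N)^d}\Big(\int e^{-2\ip wv}\chi(v)\,dv+o(1)\Big).
\end{equation}
This is uniform in $w$ and over bounded translations of $\chi$.

The pairs $(w,\chi(\cdot-v))$ and $(w+v/N,\chi)$ give the same left side in (\ref{dens}). Hence $N\{H(w+v/N)-H(w)\}=2\ip wv+o(1)$ uniformly for $|v|\le1$. Iterating along a segment gives, for $r_l\ge1-1/N$ and $\sum r_l^2\le9d$,
\begin{equation}\label{ray}
NH\big((r_le^{i\phi_l})_l\big)=NH\big((e^{i\phi_l})_l\big)+(1+o(1))N\sum_l(r_l^2-1)+o(1).
\end{equation}

Finally, let $\chi$ be a probability density supported in $\{|v|<\epsilon\}$, and let ${\cal D}_\pm=\{w:\min_l|w_l|\ge1\pm\epsilon/N,\ |w|\le3\sqrt d\}$. The integral of $N^{2d}\chi(N(F-w))$ over ${\cal D}_+$ is at most $I\{\min|F_l|>1\}$. Its integral over ${\cal D}_-$ is at least $I\{\min|F_l|\ge1,|F|\le2\sqrt d\}$. By (\ref{dens}), (\ref{ray}) and polar coordinates, the expectation of either integral on $\{|Z''|\le\delta\}$ is $e^{O(\epsilon)+o(1)}$ times the right side of (\ref{sharp}). That right side is $e^{-dN+o(N)}$, so the omitted events are negligible by (\ref{crude}). Let $\epsilon\to0$. $\Box$

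\begin{lemma}\label{L3}
Let $X\in{\rm DAN}$ and $t\to0$. Then $J_m(te^{i\phi})\sim t^2$ uniformly in $m$ and $\phi$. If also $N\to\infty$, then, uniformly in $j\ne j'$ and with $m$ the period of $\omega_j$,
\begin{equation}\label{one}
\pr(A_j)\sim\frac1{2\pi}\int_0^{2\pi}e^{-nJ_m(te^{i\phi})}d\phi,\qquad\pr(A_j\cap A_{j'})\le e^{-2N+o(N)}.
\end{equation}
In this case, for each $\delta>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{bad}
\pr(A_j,\ L>\delta)\le e^{-(1+c)N}.
\end{equation}
\end{lemma}

\pf{Proof} Replacing $X$ by $aX+a'$ with $a>0$ amounts in (\ref{J}) to the substitution $\zeta\mapsto(a\zeta_1,a\zeta_2,a^2\zeta_3+2aa'\zeta_4+a'^2,a\zeta_4+a',a\zeta_5)$, which preserves the constraint. So we may assume $\ep X=0$.

For $X\in{\rm DAN}$, both $s\ep|X|I\{|X|>s\}$ and $s^{-1}\ep|X|^3I\{|X|\le s\}$ are $o(\ep X^2I\{|X|\le s\})$; see Cs\"org\H{o}, Szyszkowicz and Wang (2003, Lemma 1). We can therefore choose $b\to0$ such that $Y=bX$ satisfies
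\begin{equation}\label{dan}
\ep\min(1,Y^2)\sim t^2,\qquad\ep\min(|Y|,|Y|^3)=o(t^2).
\end{equation}
When $\ep X^2=1$ we take $b=t$. Locally uniformly in $(\alpha,\beta)\in\C^2$ with ${\rm Re}\,\beta<0$,
\[
e^{\alpha Y+\beta Y^2}=1+\alpha Y+(\alpha^2/2+\beta)\min(1,Y^2)+O(\min(|Y|,|Y|^3)).
\]
Hence, on this complex domain,
\begin{equation}\label{ell}
\ell_t(\alpha,\beta):=t^{-2}\log\ep e^{\alpha Y+\beta Y^2}\to\alpha^2/2+\beta
\end{equation}
locally uniformly. By Cauchy's formula all derivatives converge too.

Take $Y_k=bX_k$ in (\ref{Z}). Then (\ref{mgf}) holds without error for $\kappa(\xi)=\av\ell_t(c_k(\xi),\xi_1)-\xi_1$. By (\ref{ell}), condition (a) holds and ${\rm Re}\{\kappa(\xi+i\tau)-\kappa(\xi)\}=-|\tau'|^2/4+o(|\tau|^2)$ for bounded $\tau$. This gives (d).

Let $Y'=YI\{|Y|\le1\}$. By (\ref{dan}), $\pr(|Y|>1)=o(t^2)$ and $\ep e^{\alpha Y'}\le1+Ct^2$ for real $|\alpha|\le1$. For $z\in{\cal R}_A$ put $a=1+z_1$, $\xi_1=-1/a$ and $\tilde\xi=M\tilde z/(|\tilde z|\sqrt a)$. If $A$ is large, then $|c_k(\xi)|\le CM/\sqrt a\le1$. For large $n$ it follows that
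\[
\ep e^{c_kY-Y^2/a}\le\ep e^{c_kY'}+e^{CM^2}\pr(|Y|>1)\le1+Ct^2,
\]
with $C$ independent of $M$. By (\ref{RA}), $\kappa^*(z)\ge M/2-1-C$. This proves (b).

For (c), write $N\tilde Z=\sum Y_k{\bf a}_k$ with bounded vectors ${\bf a}_k$, and fix a small $\eta>0$. The probability that more than $\eta N$ of the $|Y_k|$ exceed $1$ is at most $(e\pr(|Y|>1)/\eta t^2)^{\eta N}$, which is $o(e^{-MN})$ for every $M$. Otherwise, by Cauchy--Schwarz, these terms contribute at most $N(1+Z_1)^{1/2}/4$. Then $Z\in{\cal R}_A$ forces $|\sum Y'_k{\bf a}_k|\ge N\sqrt A/4$, an event of probability at most $Ce^{CN-c\sqrt AN}$. This proves (c).

For $d=1$ and $3\le m\le\infty$ define
\begin{equation}\label{km}
\kappa_m(\xi)=t^{-2}K_m(b\xi',b^2\xi_1,bt\xi_2,bt\xi_3)-\xi_1.
\end{equation}
The proofs of (a) and (b) apply unchanged to $\kappa_m$ and $\kappa_m^\circ$. Rescaling (\ref{J}) gives $H_m(w)=t^{-2}J_m(tw)$, so $J_m\sim t^2$ by Lemma \ref{L1}(i). If $\omega_j$ has period $m$ and $m\equiv n\pmod2$, then $\kappa=\kappa_m$. If $m$ is odd and $n$ is even, then $\kappa^\circ=\kappa_m$, and the shift $k\mapsto k+m$ shows that $\kappa$ is even in $\xi_3$. So $H=H_m$ in both cases, by Lemma \ref{L1}(iii). Now (\ref{one}) follows from (\ref{sharp}) with $d=1$ and (\ref{crude}) with $d=2$.

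For (\ref{bad}), let $\psi(s)=s^2(1-|s|)_+$. By (\ref{dan}), $\ep e^{-\lambda\psi(Y)}=1-(\lambda+o(1))t^2$ for each $\lambda>0$. Hence $\pr(\sum\psi(Y_k)\le(1-\eta)N)=o(e^{-MN})$ for every $M$. Outside this event, $|Z''|<\eta$ implies $\sum Y_k^2\min(1,|Y_k|)\le2\eta N$. Since
\[
t\hat X_k=(Y_k-tZ_2)(1+Z_1-Z_2^2)^{-1/2},
\]
it also implies $L\le C(\eta+t)$. Choose $\eta$ small and apply (\ref{crude}) to $A_j\cap\{|Z''|\ge\eta\}$. $\Box$

\medskip
For the next two lemmas we condition on ${\cal F}_n$ and write $\pr^*$ and $\ep^*$. Let $u_1,\dots,u_n$ be the numbers $t\hat X_k$ in increasing order. Thus
\[
\sum u_i=0,\qquad\sum u_i^2=N,\qquad\sum u_i^2\min(1,|u_i|)=NL.
\]
The terms with $|u_i|\ge t/2$ show that $L\ge\frac34\min(1,t/2)$, so $L\to0$ forces $t\to0$. The value $u_i$ occupies position $k(i)$, where $k(\cdot)$ is a uniform permutation.

Take $Y_k=t\hat X_k$ in (\ref{Z}). Then $Z_1=Z_2=0$, so (c) is trivial. We omit $t\xi_2$ from $c_k=c_k(\xi)$, so that $\av c_k=0$ and $N\ip\xi Z=\sum_iu_ic_{k(i)}$. Define
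\[
\Gamma(h)=\sum_i\log\av_ke^{u_ic_k+h_k}-\sum_kh_k,\qquad\hat\kappa(\xi)=\frac1N\min_{h\in\R^n}\Gamma(h).
\]

\begin{lemma}\label{L4}
Let $x\ge1$ and $t\to0$, and suppose that $d\le2$ or $N\le2\log n$. Then, uniformly in the $u_i$ and locally uniformly in $\xi$,
\begin{equation}\label{sink}
0\le\log\ep^*e^{N\ip\xi Z}-N\hat\kappa(\xi)\le Ctx^{(d-1)/2}.
\end{equation}
If also $L\to0$, then $\hat\kappa$ is admissible and (d) holds under $\pr^*$.
\end{lemma}

\pf{Proof} Put $B=1$ if $d\le2$ and $B=x^d$ otherwise. Then $Bt\to0$.

\emph{Scaling.} Let $0<\eta\le1$. By the pigeonhole principle, at least $c\eta^dn$ residues $a$ modulo $n$ satisfy $\sigma_{n,k+a}=\sigma_{n,k}$ for all $k$ and $|e^{ia\omega_{j_l}}-1|\le\eta$ for all $l$. For these, $|c_{k+a}+c_{k-a}-2c_k|\le C\eta^2$. If $c_k$ is maximal or minimal, this forces $|c_{k+a}-c_k|\le C\eta^2$. Taking $\eta=(1+|u|)^{-1/2}$ gives
\begin{equation}\label{bohr}
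\max_ke^{uc_k}\le C(1+|u|)^{d/2}\av_ke^{uc_k},\qquad u\in\R.
\end{equation}

For $\|h\|_\infty\le1$ let $R_{ik}=e^{u_ic_k}\av(e^h)/\av(e^{u_ic+h})$ and $\bar c=\av(ce^h)/\av(e^h)$. Taylor's formula for $|u_i|\le1$ and (\ref{bohr}) for $1<|u_i|\le x$ give
\begin{equation}\label{R}
R_{ik}=1+u_i(c_k-\bar c)+O(Bu_i^2),\qquad\av_iR_{ik}=1+O(Bt^2).
\end{equation}
By Brouwer's theorem, the map $h\mapsto(-\log\av_iR_{ik})_k$ has a fixed point $h$, and $\|h\|_\infty\le CBt^2$. The matrix $P_{ik}=e^{h_k}R_{ik}$ has column averages $1$. Its row averages all equal $\av(e^h)$, and hence equal $1$. Thus $\nabla\Gamma(h)=0$, so $h$ minimizes the convex function $\Gamma$. Moreover,
\begin{equation}\label{P}
\ep^*e^{N\ip\xi Z}=e^{N\hat\kappa(\xi)}\frac{\per P}{n!},\qquad|P_{ik}-1|\le CB(|u_i|+t^2).
\end{equation}

\emph{The permanent.} A doubly stochastic matrix has permanent at least $n!/n^n$ (Egorychev (1981), Falikman (1981)). This gives the lower bound in (\ref{sink}). Let $P/n=O_1\Sigma O_2^T$, with singular values $1=s_1\ge s_2\ge\cdots$. For a standard complex normal vector $\gamma$ put $v=O_1\Sigma^{1/2}\gamma$ and $v'=O_2\Sigma^{1/2}\gamma$. Wick's formula gives $\per(P/n)=\ep\prod_iv_i\overline{v'_i}$, and $|v|^2=|v'|^2=\sum s_i|\gamma_i|^2$. By the inequality of arithmetic and geometric means,
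\begin{equation}\label{perm}
\frac{\per P}{n!}\le\frac1{n!}\ep\Big(\sum_is_i|\gamma_i|^2\Big)^n=\sum_{r_1+\dots+r_n=n}\prod_is_i^{r_i}\le\prod_{i\ge2}\frac1{1-s_i}.
\end{equation}
By (\ref{P}), $s_2^2\le n^{-2}\sum_{i,k}(P_{ik}-1)^2\le CB^2t^2\to0$. It remains to bound $\sum_{i\ge2}s_i$.

Write $R_{ik}=\psi_i(c_k)$, where $\psi_i(s)$ is a multiple of $e^{u_is}$ on $[c_-,c_+]=[\min c_k,\max c_k]$. By (\ref{bohr}), $\int(\psi_i')^2\le Cu_i^2(1+|u_i|)^{d-1}$. The identity
\[
R_{ik}-\psi_i(c_-)=\int_{c_-}^{c_+}\psi_i'(s)I\{s<c_k\}\,ds
\]
expresses the matrix on the left as a product of two operators with Hilbert--Schmidt norms at most $(CNx^{d-1})^{1/2}$ and $(Cn)^{1/2}$. So $P/n$ is within $Ctx^{(d-1)/2}$ of a matrix of rank one in trace norm. Hence $\sum_{i\ge2}s_i\le Ctx^{(d-1)/2}$, and (\ref{sink}) follows.

\emph{Admissibility.} The Hessian of $\Gamma$ is positive definite on $\{\av h=0\}$, so $\hat\kappa$ is smooth. It is convex, it does not depend on $\xi_1$, and it vanishes with its gradient at $0$. Let $\Var_i$ and $\Cov_i$ refer to the weights $(P_{ik}/n)_k$. For $|\tau|=1$ and $a_k=c_k(\tau)$, the second derivative of $N\hat\kappa$ in the direction $\tau$ is
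\begin{equation}\label{hess}
\min_{v:\,\av v=0}\ \sum_i\Var_i(u_ia+v).
\end{equation}
Let $\|v\|^2=\av v^2$. By (\ref{P}), $|\Cov_i(a,v)-\av(av)|\le CB(|u_i|+t^2)\|v\|$. Since $\sum u_i=0$, we get $|\sum u_i\Cov_i(a,v)|\le CBN\|v\|$. At least half of the rows have $|u_i|\le2t$, and in those rows $P_{ik}\ge1/2$. So $\sum\Var_iv\ge n\|v\|^2/4$. Therefore (\ref{hess}) equals $\sum u_i^2\Var_ia+O(B^2Nt^2)$. As $\Var_ia=\av a^2+O(\min(1,|u_i|)+Bt^2)$, it equals $N\{|\tau'|^2/2+O(L+B^2t^2)\}$. This proves (a), and hence (b).

\emph{Condition (d).} Now let $a_k=c_k(\tau)/|\tau'|$. These numbers are bounded, $\av a=0$ and $\av a^2\ge1/2$. So for some constant $\beta>0$, at least $2\beta n^2$ ordered pairs $(k,l)$ are \emph{separated}, in the sense that $|a_k-a_l|\ge1/2$.

Put $\eta=\sqrt L$ and ${\cal S}=\{i:|u_i|\le\eta\}$. Then $\sum_{i\notin{\cal S}}u_i^2\le\eta N$, $|{\cal S}|\sim n$ and $(\sum_{\cal S}u_i)^2\le\eta nN$. Hence $\sum_{i,i'\in{\cal S}}(u_i-u_{i'})^2\sim2nN$. By averaging, there are $[\beta n/4]$ disjoint pairs in ${\cal S}$ whose differences $d_s=u_i-u_{i'}$ satisfy $\sum d_s^2\ge c_0N$. Note that $|d_s|\le2\eta$.

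Let $Q$ be the sum of $d_s^2$ over the pairs whose positions are separated. Reveal the positions one pair at a time. At most $\beta n/2$ positions are ever occupied, so each new pair is separated with conditional probability at least $\beta$. Thus $\ep^*e^{-Q/4\eta^2}\le e^{-\beta c_0N/8\eta^2}$, and
\[
\pr^*(Q\le\beta c_0N/4)\le e^{-\beta c_0N/16\eta^2}.
\]
By (\ref{sink}) and (a), the density of $\pr^*_\xi$ has second moment at most $e^{CN}$. By Cauchy--Schwarz, the last event has $\pr^*_\xi$-probability at most $e^{-N}$.

Condition on the unordered positions of each pair and on the positions of all other values. This determines $Q$. Under $\pr^*_\xi$ the orders within the pairs are then independent, with probabilities in $[1/3,2/3]$. Each separated pair contributes a factor of modulus at most $e^{-c|\tau'|^2d_s^2}$ to the conditional characteristic function. This proves (d). $\Box$

\begin{lemma}\label{L5}
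If $L\to0$, then $p_n=e^{-N+o(N)}$. If also $N\to\infty$ and $N\le2\log n$, then $\ep^*{\cal N}\sim qp_n$ and $\pr^*({\cal N}\ge1)\sim1-e^{-qp_n}$.
\end{lemma}

\pf{Proof} Let $\bar\kappa(\xi)=N^{-1}\sum_{l\le d}\sum_i\log{\cal I}(u_i|\xi'_l|)$. Its Hessian differs from that of $\kappa_0$ by $O(L)$, so it is admissible. By definition, $e^{-N\bar H(w)}=p_n^d$ when all $|w_l|=1$. Lemma \ref{L1}(i) gives the first claim.

Let $N\le2\log n$. By convexity and (\ref{R}), the minimizer $h$ satisfies
\[
0\le\Gamma(0)-\Gamma(h)\le|\ip{\nabla\Gamma(0)}h|\le CnB^2t^4\to0.
\]
The derivative of $\Gamma(0)$ in $\xi_3$ is $t\sum_iu_i\av_k(R_{ik}\sigma_{n,k})$, with $R$ taken at $h=0$. It is $O(tN)=o(1)$, because $\av\sigma_{n,k}=0$. So we may set $\xi_3=0$ in $\Gamma(0)$ with error $o(1)$.

Call $(j_1,\dots,j_d)$ \emph{generic} if $\sum r_lj_l\not\equiv0\pmod n$ for every integer vector $r\ne0$ with $\sum|r_l|\le\log^2n$. At most $n^{d-1}(\log n)^C$ tuples are not generic. For a generic tuple, a trigonometric polynomial of degree at most $\log^2n$ has the same average over the points $(k\omega_{j_l})_l$ as over the torus. Since $|u_i|\le(2\log n)^{1/2}$, the Taylor polynomial of that degree approximates $e^{u_is}$ within $n^{-2}$ for bounded $s$. Hence $N(\hat\kappa-\bar\kappa)\to0$ locally uniformly.

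Lemmas \ref{L1}(ii), \ref{L2} and \ref{L4} now give $\pr^*(\bigcap_lA_{j_l})\sim p_n^d$ for generic tuples. For every tuple of distinct indices, (\ref{crude}) bounds this probability by $p_n^dn^{o(1)}$. So for each $d$,
\[
\ep^*{\cal N}({\cal N}-1)\cdots({\cal N}-d+1)\sim(qp_n)^d.
\]
We may assume that $qp_n$ has a limit in $[0,\infty]$. The last claim follows from Bonferroni's inequality if the limit is $0$, and from Chebyshev's inequality if it is $\infty$. Otherwise ${\cal N}$ has a Poisson limit by the method of moments. $\Box$

\pf{Proof of Theorem \ref{T1}} We begin with two bounds on $p_n$. Since ${\cal I}(2u)=\sum_ku^{2k}/k!^2\le e^{2|u|}$, we have $\log{\cal I}(2u)\le u^2-cu^2\min(1,u^2)$. By Jensen's inequality, for every nonconstant sample,
\begin{equation}\label{pup}
p_n\le e^{-2N}\prod_i{\cal I}(2u_i)\le e^{-N(1+cL^2)}.
\end{equation}
Let $X\in{\rm DAN}$, $t\to0$ and $N\to\infty$, and take $Y_k=bX_k$ as in Lemma \ref{L3}. By (\ref{dan}), the event $\{\max|Y_k|\le1\}$ has probability $e^{-o(N)}$. Given this event, $\sum Y_k^2/N\to1$, $\sum|Y_k|^3/N\to0$ and $(\sum Y_k)^2/(nN)\to0$ in probability. Hence $\pr(L\le\eta_n)\ge e^{-o(N)}$ for some $\eta_n\to0$. If $\ep X^2<\infty$, we can arrange that $\pr(L\le\eta_n)\to1$. By Lemma \ref{L5},
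\begin{equation}\label{plow}
\begin{split}
\ep p_n&=e^{-N+o(N)},\\
\Pi:=\ep(1-e^{-qp_n})&\ge c\,\pr(L\le\eta_n)\min(1,qe^{-N-o(N)}).
\end{split}
\end{equation}
We prove (i) and (ii) in three cases.

\emph{Case 1: $N>2\log n$.} By (\ref{one}), $\ep{\cal N}\sim\Lambda_n=qe^{-N+o(N)}\to0$, and the sum over pairs is $o(\Lambda_n)$. Bonferroni's inequality gives (\ref{tail}). By (\ref{pup}) and (\ref{plow}), $\Lambda_nW_n\to0$ uniformly over samples. So the denominator of (\ref{full}) is asymptotic to $\Lambda_n$, with or without $W_n$.

\emph{Case 2: $N\le2\log n$ and $N\to\infty$.} Fix $\epsilon>0$. By Lemma \ref{L5} there is $\delta>0$ such that, for large $n$, the ratios $\ep^*{\cal N}/(qp_n)$ and $\pr^*({\cal N}\ge1)/(1-e^{-qp_n})$ are within $\epsilon$ of $1$ on $\{L\le\delta\}$. By (\ref{bad}) and (\ref{pup}), the expectations of ${\cal N}$ and $qp_n$ on $\{L>\delta\}$ are at most $qe^{-(1+c)N}$. Therefore
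\[
\Lambda_n\sim\ep{\cal N}\sim q\,\ep p_n,
\]
and $\Lambda_nW_n=(1+o(1))qp_n$ with a nonrandom $o(1)$.

The contributions of $\{L>\delta\}$ to $\pr({\cal N}\ge1)$ and to $\Pi$ are at most
\[
\min\{\pr(L>\delta),\ qe^{-(1+c)N}\}.
\]
By (\ref{plow}), this is $o(\Pi)$ if $y\ge0$, because then $qe^{-N}\le1$. It is also $o(\Pi)$ if $\ep X^2<\infty$, because then $\pr(L\le\eta_n)\to1$. In both situations $\pr({\cal N}\ge1)\sim\Pi$. Now (\ref{full}) follows from
\begin{equation}\label{conc}
\min(1,a)\le\frac{1-e^{-as}}{1-e^{-s}}\le\max(1,a),\qquad a\ge0,\ s>0.
\end{equation}
If $y\to\infty$, then $qp_n\le e^{-y}\to0$, and we get (\ref{tail}).

Suppose that $\ep X^2\log(1+|X|)<\infty$, with $\ep X=0$ and $\ep X^2=1$. Then
\[
n\ep\min(1,t^4X^4)\le N\ep X^2I\{|X|>n^{1/4}\}+Nt^2n^{1/2}\to0,
\]
so $\sum u_i^4\to0$ in probability. The convex function $-sN+\sum\log{\cal I}(su_i)$ equals $N(s^2/4-s)+O(\sum u_i^4)$ on $[0,4]$, and its infimum over $s\ge0$ is $\log p_n$. Hence $e^Np_n\to1$ in probability. Since $e^Np_n\le1$, we get $\ep|W_n-1|\to0$. By (\ref{conc}), $W_n$ may be replaced by $1$.

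\emph{Case 3: $N$ is bounded.} This arises only in (ii). Put $x'=(\frac12\log n)^{1/2}$. By Lemma \ref{L5}, $qp_n(x')\to\infty$ in probability, and Case 2 gives $\pr(M_n\ge x)\ge\pr(M_n\ge x')\to1$. Also $\Lambda_n(x)\ge cq$ and $W_n(x)\ge p_n(x)\ge p_n(x')$. So the denominator of (\ref{full}) tends to $1$, with or without $W_n$.

(iii) Sufficiency follows from (\ref{tail}) and $\Lambda_n=qe^{-N+o(N)}$. Suppose that $X\notin{\rm DAN}$. Along some sequence $s\to\infty$, we have $p=\pr(|X|>s)>0$ and $\ep X^2I\{|X|\le s\}\le Cs^2p$. Choose increasing primes $n$ so large that $N:=np\ge\log^2n$. Then $t^2=p\to0$ and $y\sim N$.

By Chernoff's bound, outside an event of probability $Ce^{-cN}$, the set ${\cal S}=\{k:|X_k|>s\}$ has between $N/2$ and $2N$ elements, and $\sum_{k\notin{\cal S}}X_k^2\le CNs^2$. Then $\sum_{\cal S}X_k^2\ge c_1\sum X_k^2$. With $\bar X$ the sample mean,
\[
\sum_{\cal S}(X_k-\bar X)^2\ge\tfrac12\sum_{\cal S}X_k^2-2N\bar X^2\ge(c_1/2-2p)\sum_kX_k^2.
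\]
So at most $2N$ of the $u_i^2$ add up to at least $c_1N/4$. Those among them that are below $c_1/16$ contribute at most $c_1N/8$. Hence $L\ge c_2>0$.

Take $d=1$ and $|\xi'|=2$. Since $n$ is prime, the Taylor terms of $e^{u_ic_k}$ of degree less than $n$ have the same average over $k$ as over the circle. As $|u_i|\le\sqrt n$, this gives $\Gamma(0)=\sum\log{\cal I}(2u_i)+o(1)$. By (\ref{sink}) and (\ref{pup}), $\ep^*e^{N\ip{\xi'}{Z'}}\le Ce^{N-cNL^2}$. Here $Z''=0$, so $A_j$ is covered by $n$ events $\{\ip{\xi'}{Z'}\ge2\cos(\pi/n)\}$. Hence $\pr^*(A_j)\le Cne^{-N(1+cL^2)}$ for every sample. Taking expectations gives $\pr(M_n\ge x)\le Cn^2e^{-(1+c)N}$, so the limit in (iii) fails. $\Box$

\pf{Proof of Theorem \ref{T2}} The first assertion is part of Lemma \ref{L3}. We use the functions (\ref{km}) with $w=e^{i\phi}$. Put $\alpha(\vartheta)=\ip{\xi'}{e^{i\vartheta}}+t\xi_2$.

The difference $\kappa_m^\circ-\kappa_\infty$ is the sum of the Fourier coefficients of $\ell_t(\alpha(\vartheta),\xi_1)$ at the nonzero multiples of $m$. For even $m$, the derivative $\partial\kappa_m/\partial\xi_3$ at $\xi_3=0$ is $t$ times the sum of the Fourier coefficients of $\partial_\alpha\ell_t(\alpha(\vartheta),\xi_1)$ at the odd multiples of $m/2$. For odd $m$ it vanishes. By (\ref{ell}), both functions of $\vartheta$ are analytic and uniformly bounded on $|{\rm Im}\,\vartheta|\le1$. Thus $\kappa_m^\circ-\kappa_\infty=O(e^{-m})$ and $\nu=O(e^{-m/2})$. Lemma \ref{L1}(ii) and (iii) give (i).

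For (ii), let $\ep X=0$, $\ep X^2=1$ and $b=t$. The Taylor remainder of $e^{\alpha s+\beta s^2}$ after order $r$ is $O(\min(|s|^r,|s|^{r+1}))$ for real $s$. So, locally uniformly on the complex domain of (\ref{ell}),
\[
\ell_t(\alpha,\beta)=\sum_{l=2}^rt^{l-2}Q_l(\alpha,\beta)+o(t^{r-2}).
\]
Here $Q_l$ is a polynomial of degree at most $l$ in $\alpha$, in which $\alpha^l$ has coefficient $\gamma_l/l!$. For $m\ge r$ the description by Fourier coefficients gives $\nu=O(t^{r/2})$ and
\[
\kappa_m^\circ(\xi)-\kappa_\infty(\xi)=I\{m=r\}\,t^{r-2}\,\frac{2^{1-r}\gamma_r}{r!}\,{\rm Re}\{(\xi')^r\}+o(t^{r-2}).
\]
Lemma \ref{L1}(ii) and (iii), with $\xi'=2e^{i\phi}+o(1)$, give the expansion of $J_m$.

Finally,
\[
Q_3=\gamma_3(\alpha^3/6+\alpha\beta),\qquad Q_4=\gamma_4\alpha^4/24+(\gamma_4+2)(\alpha^2\beta+\beta^2)/2.
\]
At points $\xi^0+o(1)$ we have $\xi_1\to-1$ and $\xi_2\to0$. The circle averages of $\alpha$ and $\alpha^3$ are then $o(t)$, and those of $\alpha^2$ and $\alpha^4$ tend to $2$ and $6$. So $\kappa_\infty-\kappa_0$ is $o(t)$ there if $r=3$, and $-(1+\gamma_4/4+o(1))t^2$ if $r=4$. Apply Lemma \ref{L1}(ii) to $\kappa_\infty$ and $\kappa_0$. $\Box$

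\pf{Proof of Corollary \ref{C1}} Split $e^{nJ_\infty(t)}\Lambda_n(x)$ according to the period and use Theorem \ref{T2}. At most $\log^2n$ frequencies have period $m\le\log n$. The periods $m>\log n$ therefore contribute $(1+o(1))q$. The periods $r<m\le\log n$ contribute at most $e^{o(nt^r)}\log^2n$. The period $r$ contributes $\exp\{(a_r+o(1))nt^r+O(1)\}$. Since $a_rnt^r\sim\log n$ at $y=y_{n,r}$, the first contribution dominates when $y\le(1-\epsilon)y_{n,r}$, and the last when $y\ge(1+\epsilon)y_{n,r}$. The claims follow from (\ref{tail}) and (\ref{one}). $\Box$

\pf{Proof of Theorem \ref{T3}} It suffices to consider sequences with $x\ge1$ and $L\to0$. Then $t\to0$ and $n\to\infty$. Let $d=1$, and let $\omega_j$ have period $m$. If $m\equiv n\pmod2$ or $\xi_3=0$, then $c_k$ is $m$-periodic. By convexity, $\Gamma$ may then be minimized over $m$-periodic $h$, so $\hat\kappa$ is given by (\ref{km}) with $\hat K_m$ in place of $K_m$ and $b=t$. If $m$ is odd and $n$ is even, $\hat\kappa$ is even in $\xi_3$. As in Lemma \ref{L3}, the function $H$ attached to $\hat\kappa$ is therefore $t^{-2}\hat J_m(tw)$. In particular $\hat\Lambda_n=qe^{-N+o(N)}$.

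If $N\to\infty$, Lemmas \ref{L2} and \ref{L4} give $\ep^*{\cal N}\sim\hat\Lambda_n$. They also give $\pr^*(A_j\cap A_{j'})\le e^{-2N+o(N)}$, since for $d=2$ the error in (\ref{sink}) is $o(N)$. The result follows from Bonferroni's inequality when $N>2\log n$, and from Lemma \ref{L5} when $N\le2\log n$.

If $N$ is bounded, then $\hat\Lambda_n\to\infty$. Choose $x'\to\infty$ with $x'L\to0$ and $x'^2\le\frac12\log n$. Then $L_n(x')\le x'L\to0$, and Lemma \ref{L5} gives $\pr^*(M_n>x)\ge\pr^*(M_n\ge x')\to1$.

Since (\ref{sharp}) also holds with strict inequality, the whole argument applies to $\{M_n>x\}$. $\Box$

\pf{Proof of Theorem \ref{T4}} Work under $H_{0,g}$. By uniform integrability, the sample mean and variance of the errors tend in probability to $0$ and $1$, uniformly in $g$. So with probability tending to one,
\[
L_n(x_*)\le C\av_k\{\varepsilon_{k,g}^2\min(1,t_*|\varepsilon_{k,g}|)\}+Ct_*.
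\]
As $\lambda_n\ge ct_*$, Markov's inequality gives $\pr(L_n(x_*)\le\delta_n)\to1$ uniformly in $g$.

Condition on order statistics with $L_n(x_*)\le\delta_n$, and let $\Psi(x)=\pr^*(M_n\ge x)$. By Theorem \ref{T3},
\[
\Psi(x)\sim\pr^*(M_n>x)\sim1-e^{-\hat\Lambda_n(x)}
\]
uniformly on $[1,x_*]$, and $\hat\Lambda_n(x)=qe^{-(1+o(1))x^2}$. Thus $P_g\sim\Psi(x_g)$, $\Psi(1)\to1$ and $\Psi(x_*)=o(\theta/G)$. It suffices to show that $\pr^*(\Psi(x_g)\le\alpha)\sim\min(1,\alpha)$ uniformly in $\alpha\ge\theta/(2G)$.

This is clear if $\alpha\ge\Psi(1)$. Otherwise let $s=\sup\{x:\Psi(x)>\alpha\}$, which lies in $[1,x_*]$. Both $\alpha$ and $\pr^*(\Psi(x_g)\le\alpha)$ lie between $\pr^*(M_n>s)$ and $\Psi(s)$, and these two are asymptotically equal. $\Box$

\end{document}
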